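# Taxes Achieve Optimal Approximation in Congestion Games: A Short Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Paccagnan and Gairing determined the best factor ρ within which the minimum social cost of an atomic congestion game can be approximated in polynomial time. Any smaller factor is NP-hard to achieve, while efficiently computed taxes bring the price of anarchy down to ρ + ε. We give short proofs of both statements. For the first, we reduce from ordinary label cover to an explicit game in which the load of a random resource is either constant or nearly Poisson. For the second, one concavity argument shows that the taxed costs are monotone, and non-negativity of the taxes follows in a line. The proofs also give slightly more: hardness holds for every positive resource cost, and for rational costs the ε disappears.

## 1. Introduction

In the congestion games of Rosenthal (1973), agents select sets of resources, and a resource becomes more expensive as more agents select it. A planner who wants a low total cost faces two obstacles. Good allocations are hard to compute, and self-interested agents need not adopt them.

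Paccagnan and Gairing (2021) showed that, in the worst case, the second obstacle adds nothing to the first: taxes can make every equilibrium meet the best guarantee available to a centralized polynomial time algorithm. Their result consists of a hardness theorem and a matching taxation mechanism. We reprove both in full generality.

### Significance and comparison with existing results

The simplest earlier proof we know of is the original one. The table shows what replaces each of its technical steps.

| Step | Paccagnan and Gairing | This paper |
|---|---|---|
| Source of hardness | Label cover with strong and weak satisfaction | Ordinary label cover |
| Gadget | Random partitioning system, using concentration for negatively associated variables | An explicit product set |
| Poisson factor | A binomial limit via the convex order, with extra cases for an infinite or unattained supremum | One coupling, covering all cases |
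| Monotone taxed costs | Comparison of double sums, power by power, followed by a limit | A concave function is non-negative between two points where it is non-negative |
| Non-negative taxes | A second comparison of double sums | Immediate from monotonicity |
| Computing the taxes | Approximate minimization of a sum of power series | A linear program and a finite recursion |

We use two results without proof. One is polynomial time solvability of linear programs. The other is the standard hardness of label cover (Proposition 1), from which the starting point of the original proof is itself derived.

### 1.1. Congestion game model and taxation mechanisms

A game has agents $[N]=\{1,\dots,N\}$ and a finite resource set $\mathcal R$. Agent $i$ chooses an action $a_i$ from an explicitly listed set $\mathcal A_i\subseteq 2^{\mathcal R}$. The *load* $|a|_r$ of resource $r$ in an allocation $a=(a_1,\dots,a_N)$ is the number of agents using it. Given resource costs $\ell_r:\mathbb N\to\mathbb R_{>0}$, the social cost is

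$$\mathrm{SC}(a)=\sum_{r\in\mathcal R}c_r(|a|_r),\qquad\text{where } c_r(x)=x\ell_r(x),\quad c_r(0)=0.$$

We write MinSC for the problem of minimizing $\mathrm{SC}$, and $\mathrm{OPT}$ for the minimum.

**Taxation mechanisms.** A mechanism computes taxes $\tau_r:[N]\to\mathbb R_{\ge0}$ from the game. They do not enter the social cost, but agent $i$ now pays

$$C_i(a)=\sum_{r\in a_i}\big[\ell_r(|a|_r)+\tau_r(|a|_r)\big].$$

A random allocation $a$ is a *coarse correlated equilibrium* if $\mathbb E\,C_i(a)\le \mathbb E\,C_i(s,a_{-i})$ for all $i$ and all $s\in\mathcal A_i$. Pure Nash, mixed Nash and correlated equilibria are special cases. The *price of anarchy* of the mechanism is at most $\gamma$ if $\mathbb E\,\mathrm{SC}(a)\le\gamma\,\mathrm{OPT}$ at every such equilibrium of every taxed game.

**Assumption 1.** *The resource cost $\ell:\mathbb N\to\mathbb R_{>0}$ is non-decreasing, and $x\ell(x)$ is convex on $\mathbb N$.*

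**Notation.** Let $\mathbb N_0=\mathbb N\cup\{0\}$, and set costs and taxes to zero at load $0$. We extend $c(x)=x\ell(x)$ from $\mathbb N_0$ to $[0,\infty)$ by linear interpolation. Under Assumption 1 the extension is convex, since also $c(2)-2c(1)+c(0)=2(\ell(2)-\ell(1))\ge0$. With $\mathrm{Poi}(v)$ the Poisson distribution of mean $v$, put

$$p(v)=\mathbb E_{P\sim\mathrm{Poi}(v)}\,c(P),\qquad \rho_\ell=\sup_{k\in\mathbb N}\frac{p(k)}{c(k)}.$$

We write $p_r$ for the function $p$ associated with $\ell_r$.

### 1.2. Our contributions

The next two statements contain Theorems 1 and 2 of Paccagnan and Gairing. Our main contribution is their proofs.

**Inapproximability of minimum social cost.** The lower bound does not need Assumption 1.

**Theorem 1.** *Fix any $\ell:\mathbb N\to\mathbb R_{>0}$ and any real $\gamma$ with $1\le\gamma<\rho_\ell$, where $\rho_\ell$ may be infinite. It is NP-hard to approximate MinSC within a factor $\gamma$, even if every resource has cost $\ell$.*

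**Taxes achieve optimal approximation.** The upper bound matches Theorem 1.

**Theorem 2.** *Let $\mathscr L$ be a set of costs satisfying Assumption 1, and let $\rho=\sup_{\ell\in\mathscr L}\rho_\ell$ be finite. For games with costs in $\mathscr L$ and any $\varepsilon>0$, taxes with price of anarchy at most $\rho+\varepsilon$ can be computed in polynomial time. If the values $\ell_r(1),\dots,\ell_r(N)$ are given as rational numbers, one can take $\varepsilon=0$.*

Irrational costs are understood to be efficiently computable to any prescribed relative accuracy.

**Tight polynomial algorithms.** The inequality behind Theorem 2 also gives a centralized algorithm, without computing an equilibrium.

**Corollary 1.** *In the setting of Theorem 2, a deterministic polynomial time algorithm finds an allocation of cost at most $(\rho+\varepsilon)\,\mathrm{OPT}$. For rational costs one can take $\varepsilon=0$.*

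### 1.3. Related work

**Computational lower bounds.** Earlier hardness results for MinSC are due to Meyers and Schulz (2012) and Roughgarden (2014). The tight bound of Paccagnan and Gairing follows the scheme of Feige (1998), as developed for concave coverage objectives by Dudycz et al. (2020) and Barman et al. (2021). That scheme first arranges that, in a NO instance, most right vertices receive pairwise distinct labels from their neighbors; see also Moshkovitz (2015). Our gadget is a $k$-fold version of the product partition system that Feige used for maximum coverage. The new point is its analysis: with the inequality of Le Cam (1960), the labels need not be distinct, and the preliminary step can be dropped.

**Taxation mechanisms.** Taxes attaining the optimal factor were found by Caragiannis et al. (2010) for linear costs and by Bilò and Vinci (2019) for polynomials. We take two ideas from Paccagnan and Gairing: the recursion (4), and the smoothness argument (Roughgarden 2015) against a fractional allocation. The recursion is also the Stein equation for the Poisson distribution (Chen 1975), although we use no result of that theory.

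Linear programs have been used to design local taxes by Paccagnan et al. (2021). Fischer et al. (2023) use one to choose tax parameters in weighted games, where their polynomial time guarantee again has an additive ε. Our additions are the proof of Lemma 1(b), a sign-change argument in the spirit of Karlin (1968), the deduction of non-negativity from monotonicity, and an exactly computable choice of the constant in the recursion.

**Approximation algorithms.** Makarychev and Sviridenko (2018) obtain Poisson-type guarantees for convex costs by rounding a linear program. The interpolated relaxation (6) and Lemma 1(a) are convex counterparts of steps in Barman et al. (2021).

### 1.4. Roadmap

Section 2 proves Theorem 1. Section 3, which is independent of it, proves Theorem 2 and Corollary 1.

## 2. NP-hardness of approximation

The factor $\rho_\ell$ compares a Poisson load of mean $k$ with the constant load $k$. We show that these two situations are NP-hard to tell apart.

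### 2.1. Background tools

**Label cover.** An instance consists of a simple bipartite graph with left vertices $W$ and right vertices $U$, and a map $\pi_{wu}:[\alpha]\to[\beta]$ for each edge $wu$. All right vertices have the same degree $h\ge1$, and $\Gamma(\cdot)$ denotes the set of neighbors. Labelings $\sigma:W\to[\alpha]$ and $\sigma':U\to[\beta]$ *satisfy* the edge $wu$ if $\pi_{wu}(\sigma(w))=\sigma'(u)$.

**Proposition 1** (Arora et al. 1998, Raz 1998; see Feige 1998, Section 2). *For every $\delta>0$ there are constants $\alpha,\beta,h$ for which it is NP-hard to distinguish the following cases.*

- YES: *some pair of labelings satisfies every edge.*
- NO: *every pair of labelings satisfies at most a fraction $\delta$ of the edges.*

**Poisson approximation.** We recall a classical inequality with its usual proof.

**Proposition 2** (Le Cam 1960). *Let $X$ be a sum of independent Bernoulli variables with means $q_1,\dots,q_m$, and let $P\sim\mathrm{Poi}(\sum_jq_j)$. For every $g:\mathbb N_0\to[0,M]$,*

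$$\mathbb E\,g(X)\ge\mathbb E\,g(P)-M\sum_jq_j^2.$$

*Proof.* A Bernoulli variable and a Poisson variable, both of mean $q$, can be coupled so that both equal $0$ with probability $1-q$ and both equal $1$ with probability $qe^{-q}$. They then differ with probability $q(1-e^{-q})\le q^2$. Couple each summand of $X$ in this way, independently. The Poisson variables add up to a copy of $P$, and $\Pr[X\ne P]\le\sum_jq_j^2$. ∎

### 2.2. Reduction

Since $\gamma<\rho_\ell$, there is $k\in\mathbb N$ with $\mathbb E\,c(P)>\gamma c(k)$ for $P\sim\mathrm{Poi}(k)$. The expectation may be infinite. By monotone convergence we can choose $M$ large, and then $\delta>0$ small, so that

$$\mathbb E\min\{c(P),M\}-Mk\delta>\gamma\,c(k).\tag{1}$$

Given a label cover instance from Proposition 1 for this $\delta$, we build the following game.

- The **agents** are the pairs $(t,w)\in[k]\times W$.
- The **resources** are all pairs $(u,z)$ with $u\in U$ and $z:[k]\times[\beta]\to\Gamma(u)$. Thus $z$ is a $k\times\beta$ table filled with neighbors of $u$. Every resource has cost $\ell$.
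- Agent $(t,w)$ has one **action** for each label $\lambda\in[\alpha]$, namely

$$\big\{(u,z):\ u\in\Gamma(w),\ \ z(t,\pi_{wu}(\lambda))=w\big\}.$$

In words, the agent reads row $t$ of the table at its projected label, and uses the resource if it finds $w$ there. There are $|\mathcal R|=|U|\,h^{k\beta}$ resources, so the construction takes polynomial time.

### 2.3. Proof of the result

Every allocation $a$ is described by $k$ left labelings $\sigma_1,\dots,\sigma_k$, where $\sigma_t(w)$ is the label chosen by agent $(t,w)$. For fixed $u$ and $t$, the sets

$$S^u_{t,b}=\{w\in\Gamma(u):\ \pi_{wu}(\sigma_t(w))=b\},\qquad b\in[\beta],$$

partition $\Gamma(u)$. An agent $(t,w)$ with $w\in S^u_{t,b}$ uses $(u,z)$ exactly when $z(t,b)=w$. Hence

$$|a|_{(u,z)}=\sum_{t\in[k]}\sum_{b\in[\beta]}\mathbf 1\big[z(t,b)\in S^u_{t,b}\big].\tag{2}$$

**Completeness.** Suppose $(\sigma,\sigma')$ satisfies every edge, and take $\sigma_t=\sigma$ for all $t$. Then $S^u_{t,b}$ equals $\Gamma(u)$ for $b=\sigma'(u)$ and is empty otherwise. By (2) every load is $k$, so $\mathrm{OPT}\le c(k)|\mathcal R|$.

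**Soundness.** Consider a NO instance and any allocation $a$. Put $q^u_{t,b}=|S^u_{t,b}|/h$, so that $\sum_bq^u_{t,b}=1$. For every $t$,

$$\frac1{|U|}\sum_{u}\sum_b\big(q^u_{t,b}\big)^2\ \le\ \frac1{|U|}\sum_u\max_bq^u_{t,b}\ \le\ \delta.\tag{3}$$

Indeed, the middle term is the fraction of edges satisfied by $\sigma_t$ together with the right labeling that gives each $u$ a maximizing $b$.

Now fix $u$ and draw $z$ uniformly. Its entries are independent and uniform on $\Gamma(u)$. So (2) is a sum of independent Bernoulli variables whose means $q^u_{t,b}$ add up to $k$. Apply Proposition 2 with $g=\min\{c,M\}\le c$, average over $u$, and use (3) and then (1):

$$\frac{\mathrm{SC}(a)}{|\mathcal R|}\ \ge\ \mathbb E\min\{c(P),M\}-Mk\delta\ >\ \gamma\,c(k).$$

Thus $\mathrm{OPT}>\gamma\,c(k)|\mathcal R|$. A $\gamma$-approximation would therefore separate YES from NO instances, which proves Theorem 1. ∎

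## 3. Taxes achieve optimal approximation

We first design the tax on a single resource whose cost $\ell$ satisfies Assumption 1. The design has two parameters: a target load $v$, and a budget $B$ that will be the resource's contribution to our bound on the social cost.

**Definition 1.** Given $v>0$ and $B\ge0$, define the *taxed cost* $f$ by $f(0)=0$ and

$$v f(x+1)-xf(x)=B-c(x),\qquad x=0,\dots,N.\tag{4}$$

The corresponding tax is $\tau=f-\ell$. We call $B$ *admissible* for $(\ell,v)$ if $f(1)\le\dots\le f(N+1)$.

In terms of the tax, (4) reads

$$vf(x+1)=B+x\,\tau(x),\qquad x=0,\dots,N.\tag{5}$$

Subtracting the case $x=0$ gives $x\tau(x)=v\,[f(x+1)-f(1)]$. Hence *an admissible budget always yields non-negative taxes*. The next lemma provides a small admissible budget.

**Lemma 1.** *Let $\ell$ satisfy Assumption 1, with $\rho_\ell<\infty$, and let $v>0$. Then*

*(a) $p(v)\le\rho_\ell\,c(v)$;*

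*(b) $B=p(v)$ is admissible for $(\ell,v)$.*

*Proof.* Let $P\sim\mathrm{Poi}(v)$ and $\mu_j=\Pr[P=j]>0$.

(a) The power series $e^vp(v)=\sum_jc(j)v^j/j!$ converges at every positive integer, hence everywhere. Termwise differentiation gives

$$p''(v)=\mathbb E\,[c(P+2)-2c(P+1)+c(P)]\ge0.$$

The inequality $p\le\rho_\ell\,c$ holds on $\mathbb N_0$ by definition. It extends to the reals because $p$ is convex and $c$ is affine between consecutive integers.

(b) Fix $x\in[N]$. The function

$$\varphi(j)=p(v)-c(j)+f(x)\,(j-v),\qquad j\in\mathbb N_0,$$

is concave and satisfies $\sum_j\mu_j\varphi(j)=0$. Put $g(j)=f(j)-f(x)$. By (4), $\varphi(j)=vg(j+1)-jg(j)$ for $j\le N$. Since $v\mu_j=(j+1)\mu_{j+1}$, the sum over $j<x$ telescopes:

$$\sum_{j<x}\mu_j\varphi(j)=x\mu_x\,g(x)=0,\qquad\text{and hence also}\qquad\sum_{j\ge x}\mu_j\varphi(j)=0.$$

So $\varphi$ is non-negative at some $j<x$ and at some $j'\ge x$. By concavity,

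$$0\le\varphi(x)=v\,[f(x+1)-f(x)].\qquad∎$$

For example, if $\ell(x)=x$, then $B=p(v)=v^2+v$ gives $f(x)=x+v$, a constant tax of $v$.

The target loads come from the fractional relaxation of MinSC:

$$\begin{aligned}\min\quad&\sum_{r}c_r(v_r)\\ \text{subject to}\quad&v_r=\sum_i\ \sum_{s\in\mathcal A_i:\,r\in s}y_{i,s}&&\text{for all }r,\\ &y_i\text{ is a probability distribution on }\mathcal A_i&&\text{for all }i.\end{aligned}\tag{6}$$

Its value is at most $\mathrm{OPT}$. It can be written as a linear program of polynomial size, because on $[0,N]$ each $c_r$ is the maximum of its $N$ affine pieces.

**Theorem 3.** *In the setting of Theorem 2, let $(y,v)$ solve (6). If $v_r>0$, tax resource $r$ according to Definition 1, using the least budget $B_r$ admissible for $(\ell_r,v_r)$. If $v_r=0$, leave $r$ untaxed. These taxes are non-negative and have price of anarchy at most $\rho$. For rational costs, such taxes can be computed exactly in polynomial time.*

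*Proof.* *Existence and computation.* Unrolling (4) gives

$$f(x)=\frac{(x-1)!}{v^x}\sum_{j=0}^{x-1}\big(B-c(j)\big)\frac{v^j}{j!},\qquad x=1,\dots,N+1.\tag{7}$$

Admissibility therefore consists of $B\ge0$ and $N$ further weak linear inequalities in the single unknown $B$. By Lemma 1(b) this system is feasible. Its least solution is the largest of the lower bounds it imposes, and Lemma 1 gives

$$B_r\le p_r(v_r)\le\rho\,c_r(v_r).\tag{8}$$

The taxes are non-negative because $B_r$ is admissible. For rational costs, linear programming yields an optimal $(y,v)$ of polynomial bit length. The coefficients in (7) then have polynomial bit length too, so $B_r$ and $\tau_r$ are computed exactly in polynomial time.

When $v_r=0$, put $B_r=0$ and $f_r=\ell_r$. Then every resource has a non-decreasing $f_r$ and satisfies (5) and (8).

*Price of anarchy.* Fix an allocation $a$ and write $x_r=|a|_r$. If one agent switches to an action $s$, each $r\in s$ has load at most $x_r+1$. By monotonicity of $f_r$, and then by (5),

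$$\begin{aligned}\sum_i\sum_{s\in\mathcal A_i}y_{i,s}\,C_i(s,a_{-i})&\le\sum_rv_rf_r(x_r+1)\\&=\sum_r\big[B_r+x_r\tau_r(x_r)\big]\\&=\sum_rB_r+\sum_iC_i(a)-\mathrm{SC}(a).\end{aligned}\tag{9}$$

At a coarse correlated equilibrium, the left side has expectation at least $\sum_i\mathbb E\,C_i(a)$. Together with (8), this gives

$$\mathbb E\,\mathrm{SC}(a)\ \le\ \sum_rB_r\ \le\ \rho\sum_rc_r(v_r)\ \le\ \rho\,\mathrm{OPT}.\tag{10}$$

This completes the proof. ∎

*Proof of Theorem 2.* Theorem 3 covers rational costs. Otherwise we round the costs first. Choose $\xi>0$ with $(1+\xi)^2\rho\le\rho+\varepsilon$. For each resource, the increments $\Delta_j=c(j)-c(j-1)$ are positive and non-decreasing. Take rationals $d_j\in[\Delta_j,(1+\xi)\Delta_j]$ and set

$$\tilde\ell(x)=\frac1x\sum_{j=1}^x\max\{d_1,\dots,d_j\}.$$

Only the first $N$ values need to be computed. The function $\tilde\ell$ satisfies Assumption 1 and $\ell\le\tilde\ell\le(1+\xi)\ell$. Rounding thus lowers no social cost, and it raises each of $\rho$ and $\mathrm{OPT}$ by a factor of at most $1+\xi$.

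Apply Theorem 3 to the rounded game to obtain taxed costs $f_r\ge\tilde\ell_r\ge\ell_r$ on $[N]$. In the original game, the taxes $f_r-\ell_r$ induce the same equilibria, and these cost at most $(1+\xi)^2\rho\,\mathrm{OPT}$. ∎

*Proof of Corollary 1.* By the same rounding, it suffices to treat rational costs. Draw the actions $a_i\sim y_i$ independently. Redrawing one action from $y_i$ does not change the distribution of $a$, so the left side of (9) has expectation exactly $\sum_i\mathbb E\,C_i(a)$. Hence (10) holds for this random allocation.

Now fix the actions one at a time, each time minimizing the conditional expectation of $\mathrm{SC}$. The expectation never increases. It is computable in polynomial time, since each load is a sum of $N$ independent Bernoulli variables. ∎

### 3.1. Comparison with the original mechanism

The bound $\mathbb E\,\mathrm{SC}(a)\le\sum_rB_r$ used only that $(y,v)$ is feasible in (6) and that the budgets are admissible. With $B_r=p_r(v_r)$, formula (7) gives exactly the taxes of Paccagnan and Gairing, who choose $(y,v)$ to minimize $\sum_rp_r(v_r)$. If this is done within a factor $1+\xi$, where $\xi\ge0$, and $a^*$ is an optimal allocation, then

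$$\sum_rB_r\le(1+\xi)\sum_rp_r(|a^*|_r)\le(1+\xi)\,\rho\,\mathrm{OPT}.$$

So Lemma 1 and (9) also prove the price of anarchy bounds that their Theorem 3 states for that particular mechanism.

## 4. Discussion and Conclusions

Each half of the result rests on one elementary fact about the Poisson distribution. Hardness uses that a sum of rare independent indicators is nearly Poisson, and the soundness of label cover supplies the rarity. The taxes use the identity $v\mu_j=(j+1)\mu_{j+1}$, which turns convexity of $x\ell(x)$ into monotonicity of the taxed cost.

As in the original work, the mechanism extends to congestion games on directed networks. One replaces each $y_i$ in (6) by a unit flow. Optimal flows have no cycles, because each $c_r$ is strictly increasing, so they decompose into distributions over paths and (9) applies unchanged. Our reduction does not produce network games, and we make no hardness claim for them.
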